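\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\nG}{\nabla_{\!\Gamma}}
\newcommand{\dt}{\partial_\theta}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\dist}{\operatorname{dist}}

\title[A Short Derivation of Discrete Fracture Models]{A Short Derivation of the Five Discrete Fracture Models for Darcy Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76S05, 35B40, 35J20}
\keywords{Fractured porous media, vanishing aperture, Darcy flow, Mosco convergence}

\begin{document}

\begin{abstract}
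H\"orl and Rohde proved that Darcy flow through a curved fracture of width~$\eps$ and relative conductivity~$\eps^\alpha$ has one of five limits as $\eps\to0$, according to the value of $\alpha\in\R$. We give a short proof that handles all five together. Once the scaled pressure gradient in the fracture is counted as a separate unknown, the bilinear form has a limit independent of~$\alpha$, and the singular dependence on~$\eps$ is confined to a subspace of a fixed Hilbert space. A single Galerkin-type estimate then gives strong convergence. The aperture may vary and vanish, and the conductivities are measurable tensors.
\end{abstract}

\maketitle

\section{Introduction}

A fracture in a porous rock is usually far thinner than it is long, yet it can dominate the flow by serving as a channel or as an obstacle. Resolving it with a mesh is expensive. Discrete fracture models therefore replace it by a hypersurface with suitable interface conditions. Which conditions are correct depends on the contrast between the conductivities of fracture and bulk.

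We briefly recall earlier approaches and refer to~\cite{BDK} for a survey of the modeling. Interface conditions are often obtained by averaging across the fracture and postulating a pressure profile~\cite{MJR}. Convergence proofs go back to~\cite{PS} for highly conducting layers and to~\cite{SP} for resistive ones. Thin coatings were treated for a range of scalings in~\cite{BCF} and, by $\Gamma$-convergence, in~\cite{AB}. For fractures, we mention~\cite{LKPR,MS}. The closest work is that of H\"orl and Rohde~\cite{HR}, who allow curved fractures, variable aperture, tensor-valued conductivities, and every contrast~$\eps^\alpha$. They transform the problem using local charts and metric tensors. Each of the five regimes then receives two arguments of its own, one to identify the weak limit and one to obtain strong convergence. The same five regimes have since been derived for poroelastic media~\cite{HKR}, and convection across a flat resistive layer is studied in~\cite{SW}.

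In this paper, we reprove the convergence theorems of~\cite[Section~4]{HR} without using any result of that article. Three observations shorten the proof. First, the deformation of the bulk has the form $\mathrm{id}+\eps X$, so the geometry enters only through an $O(\eps)$ change of the coefficients. Second, if the scaled gradient in the fracture is an unknown of its own, all regimes share one bilinear form, and the one estimate~\eqref{eq:key} gives the limit and strong convergence together. Third, one density lemma supplies the test functions for all regimes. Two hypotheses of~\cite{HR} drop out along the way. For $\alpha\le1$, Dirichlet data on one side of the fracture suffice. For $\alpha=-1$, the uniform ellipticity of the effective conductivity need not be assumed.

The limit models, the coordinate maps, the corrector in Case~II, and the decoupling test function in Case~IV are taken from~\cite{HR}. The tools are classical. Lemmas~\ref{lem:rec} and~\ref{lem:weak} are a variant of the two conditions of Mosco convergence~\cite{Mosco}, and~\eqref{eq:key} is the estimate behind Strang's first lemma~\cite[Section~4.1]{Ciarlet}. Keeping a scaled derivative as an independent variable is familiar from membrane theory~\cite{BFM}. The cut-off in Lemma~\ref{lem:dense} is the usual proof that sets of codimension two have zero capacity~\cite[Section~4.7]{EG}.

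Section~\ref{sec:model} sets up the full-dimensional problem and moves it to fixed domains. Section~\ref{sec:conv} contains the estimates and the convergence proof. In Section~\ref{sec:limits}, we read off the five models. Appendix~\ref{sec:app}, which the proof does not need, examines the regularity required of the set where the aperture vanishes.

\section{Geometry and Full-Dimensional Problem}\label{sec:model}

We describe the domains in Section~\ref{sec:geo} and the flow problem in Section~\ref{sec:darcy}, both in the non-dimensional setting of~\cite{HR}. Section~\ref{sec:fixed} rewrites the problem in a fixed Hilbert space. Throughout, $\eps\in(0,1]$ is small, constants in $\lesssim$ do not depend on~$\eps$, and $\|\cdot\|$ without subscript is the $L^2$-norm over the domain of the function.

\subsection{Geometry}\label{sec:geo}

Let $n\ge2$, and let $G\subset\R^n$ be a bounded $C^2$-domain with outer unit normal~$N$ and shape operator~$S$, extended by $SN=0$. Let $\overline\gamma\subset\partial G$ be a compact connected Lipschitz submanifold of dimension $n-1$, with boundary $\partial\gamma$ and interior~$\gamma$. The aperture functions $a_\pm\in C^{0,1}(\overline\gamma)$ satisfy $a:=a_++a_-\ge0$. We set
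\[
\Gamma:=\{y\in\gamma: a(y)>0\},\qquad
\Gamma_a:=\{(y,\theta): y\in\Gamma,\ -a_-(y)<\theta<a_+(y)\},
\]
and assume that the reference fracture $\Gamma_a$ is nonempty and connected. As in~\cite[Section~2.4]{HR}, we take $\overline\Gamma$ to be a Lipschitz submanifold with boundary~$\partial\Gamma$. We use only the consequence
\begin{equation}\label{eq:codim}
\bigl|\{x\in\R^n:\dist(x,\partial\Gamma)<r\}\bigr|=O(r^2)\qquad\text{as } r\to0 .
\end{equation}

The limit bulk domains $\Omega_\pm$ are disjoint bounded Lipschitz domains. Each point of~$\gamma$ has a neighborhood that $\gamma$ cuts into a part in~$\Omega_+$, on the side of~$N$, and a part in~$\Omega_-$. The Dirichlet boundary consists of measurable sets $D_\pm\subset\partial\Omega_\pm\setminus\gamma$ and a measurable subset $D_\f$ of the lateral boundary $\{y\in\partial\gamma,\ -a_-<\theta<a_+\}$ of~$\Gamma_a$. At least one of $D_\pm$ has positive surface measure. For $\alpha>1$ we shall need
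\begin{equation}\label{eq:A}\tag{A}
\text{both $D_+$ and $D_-$ have positive surface measure.}
\end{equation}

Fix $\delta>0$ so small that $y+sN(y)$, with $y\in\gamma$ and $|s|<\delta$, are normal coordinates. The physical domains are the images of $\Gamma_a$ and $\Omega_\pm$ under
\[
F_\f^\eps(y,\theta):=y+\eps\theta N(y),\qquad F_\pm^\eps:=\mathrm{id}+\eps X_\pm ,
\]
and are denoted by $\Omega_\f^\eps$ and $\Omega_\pm^\eps$. Here
\[
X_\pm\bigl(y\pm sN(y)\bigr):=\pm(1-s/\delta)\,a_\pm(y)N(y)\qquad(y\in\gamma,\ 0<s<\delta),
\]
and $X_\pm:=0$ in the rest of~$\Omega_\pm$. These are the maps of~\cite[Section~2.3]{HR}, written so that their affine dependence on~$\eps$ is visible. We take $X_\pm$ to be Lipschitz on~$\Omega_\pm$. This only excludes a jump across the side wall of the collar. It is implicit in~\cite{HR}, where composition with $F^\eps_\pm$ has to preserve~$H^1$.

\subsection{Darcy Problem}\label{sec:darcy}

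Let $K_\pm$ on $\Omega_\pm$ and $K_\f$ on $\Gamma_a$ be bounded, measurable, symmetric, uniformly elliptic $n\times n$ matrix fields. Let $q_\pm\in L^2(\Omega_\pm)$ and $q_\f\in L^2(\Gamma_a)$. For $i\in\{+,-,\f\}$, the data and the Dirichlet boundary are carried to $\Omega_i^\eps$ by~$F_i^\eps$; thus $K_i^\eps\circ F_i^\eps=K_i$ and $q_i^\eps\circ F_i^\eps=q_i$. The standing assumptions on the exponents are
\begin{equation}\label{eq:exp}
\alpha\in\R,\qquad \beta\ge-1,\qquad\text{and, if $\alpha>1$, both \eqref{eq:A} and } 2\beta\ge\alpha-3 .
\end{equation}
Let $\Phi^\eps$ consist of the triples in $\prod_iH^1(\Omega_i^\eps)$ whose traces agree on the common interfaces and vanish on the Dirichlet boundary. The pressure head $\tilde p\in\Phi^\eps$ is determined by
\begin{equation}\label{eq:phys}
\sum_{i=\pm}\int_{\Omega_i^\eps}K_i^\eps\nabla\tilde p_i\cdot\nabla\phi_i
+\eps^\alpha\!\int_{\Omega_\f^\eps}K_\f^\eps\nabla\tilde p_\f\cdot\nabla\phi_\f
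=\sum_{i=\pm}\int_{\Omega_i^\eps}q_i^\eps\phi_i+\eps^\beta\!\int_{\Omega_\f^\eps}q_\f^\eps\phi_\f
\end{equation}
for all $\phi\in\Phi^\eps$. We study its pull-back $p_i^\eps:=\tilde p_i\circ F_i^\eps$.

\subsection{Formulation in an $\eps$-Independent Space}\label{sec:fixed}

On $\Gamma_a$, we write $\dt$ and $\nG$ for the weak derivatives in $\theta$ and~$y$, and regard $\nG f$ as a vector in~$\R^n$ orthogonal to~$N$. The space $H^1_N(\Gamma_a)$ consists of all $f\in L^2(\Gamma_a)$ with $\dt f\in L^2$. For $H^1(\Gamma_a)$, we also require $\nG f\in L^2$. A function $f\in H^1_N(\Gamma_a)$ is absolutely continuous on almost every fiber and has end values $T_\pm f(y):=f(y,\pm a_\pm(y))$. With all boundary identities understood almost everywhere, we define
\begin{align*}
B&:=\{(\phi_+,\phi_-)\in H^1(\Omega_+)\times H^1(\Omega_-):\ \phi_\pm=0\text{ on }D_\pm,\ \phi_+=\phi_-\text{ on }\gamma\setminus\Gamma\},\\
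\Psi&:=\{(\phi_+,\phi_-,\phi_\f)\in B\times H^1_N(\Gamma_a):\ T_\pm\phi_\f=\phi_\pm\text{ on }\Gamma\},\\
\Phi&:=\{\phi\in\Psi:\ \phi_\f\in H^1(\Gamma_a),\ \phi_\f=0\text{ on }D_\f\}.
\end{align*}
The spaces $\Psi$ and $\Phi$ carry the norms of $B\times H^1_N(\Gamma_a)$ and $B\times H^1(\Gamma_a)$, respectively.

For small $\eps$, the maps $F_i^\eps$ are bi-Lipschitz, and $F_\pm^\eps(y)=F_\f^\eps(y,\pm a_\pm(y))$ on~$\Gamma$. Hence composition with them identifies $\Phi^\eps$ with~$\Phi$. Put
\[
A_\pm:=I+\eps DX_\pm,\qquad A_\f:=I-\eps\theta S .
\]
Then $DF_\pm^\eps=A_\pm$, and $DF_\f^\eps$ sends a tangent vector $(\xi,t)$ of $\Gamma_a$ to $A_\f(\xi+\eps tN)$. So the Jacobian determinants are $\det A_\pm$ and $\eps\det A_\f$, and the physical gradients of $\phi\in\Phi$ are
\[
A_\pm^{-\mathrm t}\nabla\phi_\pm\qquad\text{and}\qquad A_\f^{-\mathrm t}\bigl(\nG\phi_\f+\eps^{-1}\dt\phi_\f\,N\bigr).
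\]

We now absorb the powers of $\eps$ into the unknown. Let
\[
\sigma:=\eps^{(\alpha+1)/2},\qquad \tau:=\eps^{(\alpha-1)/2},\qquad m:=\min\{1,\tau\}.
\]
We embed $\Phi$ in $H:=H^1(\Omega_+)\times H^1(\Omega_-)\times L^2(\Gamma_a)\times L^2(\Gamma_a)^n$ by
\begin{equation}\label{eq:Lambda}
\Lambda_\eps\phi:=\bigl(\phi_+,\ \phi_-,\ m\phi_\f,\ \sigma\nG\phi_\f+\tau\,\dt\phi_\f\,N\bigr).
\end{equation}
By \eqref{eq:exp}, the limit $\kappa:=\lim_{\eps\to0}\eps^{\beta+1}/m$ exists and equals $0$ or~$1$. For $\alpha\le1$, we have $\kappa=1$ exactly when $\beta=-1$. For $u=(u_+,u_-,u_\f,u_*)$ and $v$ in~$H$, let
\[
b(u,v):=\sum_{i=\pm}\int_{\Omega_i}K_i\nabla u_i\cdot\nabla v_i+\int_{\Gamma_a}K_\f u_*\cdot v_*,\qquad
\ell(v):=\sum_{i=\pm}\int_{\Omega_i}q_iv_i+\kappa\int_{\Gamma_a}q_\f v_\f .
\]
Define $b_\eps$ and $\ell_\eps$ by the same formulas, with $K_i$, $q_i$, $\kappa$ replaced by $(\det A_i)A_i^{-1}K_iA_i^{-\mathrm t}$, $(\det A_i)q_i$, $\eps^{\beta+1}/m$. The change of variables turns \eqref{eq:phys} into
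\begin{equation}\label{eq:eps}
p^\eps\in\Phi,\qquad b_\eps(\Lambda_\eps p^\eps,\Lambda_\eps\phi)=\ell_\eps(\Lambda_\eps\phi)\quad\text{for all }\phi\in\Phi .
\end{equation}
Since $A_i=I+O(\eps)$ in $L^\infty$, we have
\begin{equation}\label{eq:forms}
b_\eps\to b\quad\text{and}\quad \ell_\eps\to\ell\qquad\text{in norm, as forms on $H$.}
\end{equation}

\section{A-Priori Estimates and Strong Convergence}\label{sec:conv}

Section~\ref{sec:poinc} shows that $b$ is coercive on the subspaces $\Lambda_\eps\Phi$, uniformly in~$\eps$. Section~\ref{sec:dens} provides the density lemma. The convergence theorem follows in Section~\ref{sec:results}.

\subsection{Trace and Poincar\'e Inequalities}\label{sec:poinc}

Let $O$ be a bounded Lipschitz domain, and let $E\subset\partial O$ have positive surface measure. We use the standard inequalities
\begin{equation}\label{eq:std}
\|v\|_{L^2(\partial O)}\lesssim\|v\|_{H^1(O)}\lesssim\|\nabla v\|_{L^2(O)}+\|v\|_{L^2(E)}\qquad(v\in H^1(O)).
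\end{equation}
For $f\in H^1_N(\Gamma_a)$, the Cauchy--Schwarz inequality gives $|f(y,\theta)-f(y,\theta')|^2\le a(y)\int|\dt f(y,\cdot)|^2$ on almost every fiber. Integration yields
\begin{equation}\label{eq:fiber}
\int_\Gamma\frac{|T_+f-T_-f|^2}{a}\le\|\dt f\|^2,\qquad
\|f-T_\pm f\|_{L^2(\Gamma_a)}\le\|a\|_\infty\|\dt f\| .
\end{equation}
In particular, $T_\pm\colon H^1_N(\Gamma_a)\to L^2(\Gamma;a\,dy)$ is bounded, so $\Psi$ and $\Phi$ are Hilbert spaces.

\begin{lemma}\label{lem:coer}
We have $\|u\|_H^2\lesssim b(u,u)$ for all $u\in\Lambda_\eps\Phi$.
\end{lemma}

\begin{proof}
Let $u=\Lambda_\eps\phi$ and $e:=b(u,u)^{1/2}$. The two parts of $u_*$ are orthogonal, so
\[
\|\nabla\phi_\pm\|+\sigma\|\nG\phi_\f\|+\tau\|\dt\phi_\f\|\lesssim e .
\]
Say $D_+$ has positive measure. Then $\|\phi_+\|_{H^1}\lesssim e$ by~\eqref{eq:std}. If $\alpha>1$, the same holds for $\phi_-$ by~\eqref{eq:A}. If $\alpha\le1$, then $\tau\ge1$, and \eqref{eq:fiber} gives $\|\phi_-\|_{L^2(\Gamma)}\lesssim\|\phi_+\|_{L^2(\Gamma)}+\|\dt\phi_\f\|\lesssim e$. Thus $\|\phi_-\|_{H^1}\lesssim e$ by \eqref{eq:std} with $E=\Gamma$. Finally, \eqref{eq:fiber} gives $m\|\phi_\f\|\lesssim m\|\phi_+\|_{L^2(\Gamma)}+m\|\dt\phi_\f\|\lesssim e$.
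\end{proof}

By \eqref{eq:forms}, the lemma also holds with $b_\eps$ in place of $b$ when $\eps$ is small. Hence \eqref{eq:eps} has a unique solution by the Lax--Milgram theorem.

\subsection{Density}\label{sec:dens}

\begin{lemma}\label{lem:dense}\leavevmode
\begin{enumerate}
\item[(i)] Every $\phi\in\Psi$ is a limit in $\Psi$ of elements of~$\Phi$. If $\dt\phi_\f=0$, or if $\phi_+=0$ and $\phi_-=0$, these elements can be chosen with the same property.
\item[(ii)] The pairs $(\phi_+,\phi_-)$ with $\phi\in\Phi$ are dense in~$B$.
\item[(iii)] The functions $\dt\phi_\f$ with $\phi\in\Phi$ are dense in $L^2(\Gamma_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a Lipschitz function $\eta$ on $\R^n$, write $\eta\phi:=(\eta\phi_+,\eta\phi_-,\eta(y)\phi_\f)$. This operation maps $\Psi$ into itself and preserves both extra properties. So does truncation of all three components at the levels $\pm M$, which converges to the identity as $M\to\infty$. We may therefore assume that $\phi$ is bounded.

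\emph{Step 1: cut-off.} Let $\eta_r:=\min\{1,(r^{-1}\dist(\cdot,\partial\Gamma)-1)^+\}$. By \eqref{eq:codim}, $\nabla\eta_r$ stays bounded in $L^2(\R^n)$ as $r\to0$. Thus $\eta_r\phi$ is bounded in~$\Psi$. It tends to $\phi$ in~$L^2$, hence weakly in~$\Psi$. The closure of a subspace is weakly closed, so it suffices to approximate~$\eta_r\phi$. We may thus assume that $\phi_\f$ vanishes for $y$ outside a compact set $C\subset\Gamma$.

\emph{Step 2: localization.} Cover $C$ by finitely many boxes
\[
P_j=\{y+sN(y):y\in U_j,\ |s|<h\},
\]
where $U_j\Subset\Gamma$ is a small coordinate patch and the two halves of $P_j$ lie in~$\Omega_\pm$. Choose $\chi_j\in C_c^\infty(P_j)$ with $\sum_j\chi_j=1$ on~$C$. The triple $(1-\sum_j\chi_j)\phi$ has fracture component zero, so it lies in~$\Phi$. It remains to approximate each $\chi_j\phi$.

\emph{Step 3: smoothing.} Use chart coordinates for $y\in U_j$, and stack the three pieces along one coordinate~$t$:
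\[
t=s\ \text{ in }\Omega_-,\qquad t=(\theta+a_-)/a\in(0,1)\ \text{ in }\Gamma_a,\qquad t=1+s\ \text{ in }\Omega_+ .
\]
These changes of variables are bi-Lipschitz, because $a$ is bounded below on~$U_j$. The matching conditions $T_\pm\phi_\f=\phi_\pm$ say that the stacked function has no jump at $t=0$ or $t=1$. Hence the triples in $\Psi$ supported in the box correspond, with equivalent norms, to the compactly supported functions $f$ on $U_j\times(-h,1+h)$ with
\[
f,\ \partial_tf\in L^2,\qquad \nabla_yf\in L^2(\{t<0\}\cup\{t>1\}).
\]
Mollify $f$ in $y$ alone. The mollifications converge in these norms, have compact support, and retain both extra properties. Their $y$-gradients are square integrable on $\{0<t<1\}$ as well. So they define elements of~$\Phi$.

(ii) Truncation and Step~1 also apply in~$B$, so it suffices to consider a pair that vanishes near~$\partial\Gamma$. Then $a$ is bounded below on the part of $\Gamma$ where the traces are nonzero. Their linear interpolation $\phi_\f:=\phi_-+(\phi_+-\phi_-)(\theta+a_-)/a$ therefore completes the pair to an element of~$\Psi$. Now apply~(i).

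(iii) Given $\zeta\in C_c^1(\Gamma_a)$, let $\phi_\f(y,\theta):=\int_{-a_-(y)}^\theta\zeta(y,\cdot)$ and $\phi_-:=0$. Let $\phi_+$ be a Lipschitz function equal to $T_+\phi_\f\in C^1_c(\Gamma)$ on $\Gamma$ and to zero on the rest of~$\partial\Omega_+$. Then $\phi\in\Phi$ and $\dt\phi_\f=\zeta$.
\end{proof}

\subsection{Results}\label{sec:results}

Let $k:=K_\f N\cdot N$. For each regime, we define a space $V$ of triples and a linear map $g\colon V\to L^2(\Gamma_a)^n$ as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{llll}
\text{Case}&&V&g(\phi)\\\hline
\text{I}&\alpha<-1&\{\phi\in\Phi:\phi_\f\text{ is constant}\}&0\\
\text{II}&\alpha=-1&\{\phi\in\Phi:\dt\phi_\f=0\}&\nG\phi_\f-k^{-1}(K_\f\nG\phi_\f\cdot N)N\\
\text{III}&|\alpha|<1&\{\phi\in\Psi:\dt\phi_\f=0\}&0\\
\text{IV}&\alpha=1&\Psi&\dt\phi_\f\,N\\
\text{V}&\alpha>1&B\times\{f\in H^1_N(\Gamma_a):T_\pm f=0\}&\dt\phi_\f\,N
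\end{array}
\]
We write $\Lambda\phi:=(\phi,g(\phi))\in H$. On $V$, the norm $\|\Lambda\phi\|_H$ is equivalent to that of $\Phi$ in Cases I and~II, and to that of $B\times H^1_N(\Gamma_a)$ otherwise. So $V$ is a Hilbert space with this norm.

\begin{lemma}\label{lem:rec}
For each $\phi\in V$, there are $\phi^\eps\in\Phi$ with $\Lambda_\eps\phi^\eps\to\Lambda\phi$ in~$H$.
\end{lemma}

\begin{proof}
The set $L:=\{u\in H:\dist(u,\Lambda_\eps\Phi)\to0\}$ is closed. For $\phi,\psi\in\Phi$, the definition \eqref{eq:Lambda} gives the following elements of~$L$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
\text{I:}&\Lambda_\eps\phi=(\phi,0)&\text{if $\phi_\f$ is constant},\\
\text{II:}&\Lambda_\eps(\phi+\eps\psi)\to(\phi,\nG\phi_\f+\dt\psi_\f\,N)&\text{if }\dt\phi_\f=0,\\
\text{III:}&\Lambda_\eps\phi\to(\phi,0)&\text{if }\dt\phi_\f=0,\\
\text{IV:}&\Lambda_\eps\phi\to(\phi,\dt\phi_\f\,N),&\\
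\text{V:}&\Lambda_\eps(\phi+\psi/m)\to(\phi_+,\phi_-,\psi_\f,\dt\psi_\f\,N)&\text{if }\psi_\pm=0 .
\end{array}
\]
In Case~I, this is the claim. In the other cases, the closure of the listed elements contains $\Lambda V$ by Lemma~\ref{lem:dense}: use (iii) in Case~II, (i) in Cases III and~IV, and (i) and (ii) in Case~V.
\end{proof}

\begin{lemma}\label{lem:weak}
Let $\phi^\eps\in\Phi$, and let $\Lambda_\eps\phi^\eps\rightharpoonup w=(\phi,w_*)$ in $H$ along a sequence $\eps\to0$. Then $\phi\in V$, and $b(\Lambda p,w)=b(\Lambda p,\Lambda\phi)$ for all $p\in V$.
\end{lemma}

\begin{proof}
We have $(\phi_+,\phi_-)\in B$, and both $\sigma\nG\phi_\f^\eps$ and $\tau\dt\phi_\f^\eps$ are bounded in~$L^2$. Since $m\le\tau$, it follows that $m\phi_\f^\eps\rightharpoonup\phi_\f$ in $H^1_N(\Gamma_a)$. Passing to the limit in $T_\pm(m\phi_\f^\eps)=m\phi_\pm^\eps$ gives $\phi\in\Psi$ if $\alpha\le1$, and $T_\pm\phi_\f=0$ if $\alpha>1$. If $\alpha<1$, then $\tau\to\infty$ and so $\dt\phi_\f=0$. If $\alpha\le-1$, then $\sigma\ge1$ and so $\phi^\eps\rightharpoonup\phi$ in~$\Phi$. If $\alpha<-1$, then $\sigma\to\infty$, so $\nG\phi_\f=0$ and $\phi_\f$ is constant on the connected set~$\Gamma_a$. Thus $\phi\in V$ in every case.

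For the identity, it suffices to show that $K_\f\,g(p)\cdot(w_*-g(\phi))=0$. In Cases I and~III, $g(p)=0$. In Case~II, $w_*$ and $g(\phi)$ have the same tangential part $\nG\phi_\f$, while $K_\f\,g(p)\cdot N=0$ by the definition of~$g$. In Cases IV and~V, we have $m=\tau$ and $\sigma=\eps m$. The tangential part $\nG(\eps m\phi_\f^\eps)$ then has weak limit zero, because $\eps m\phi_\f^\eps\to0$ in~$L^2$. Hence $w_*=\dt\phi_\f\,N=g(\phi)$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:exp}. There is a unique $p\in V$ such that
\begin{equation}\label{eq:limit}
b(\Lambda p,\Lambda\phi)=\ell(\Lambda\phi)\qquad\text{for all }\phi\in V,
\end{equation}
and the solutions of \eqref{eq:eps} satisfy $\Lambda_\eps p^\eps\to\Lambda p$ strongly in $H$ as $\eps\to0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rec}, the inequality of Lemma~\ref{lem:coer} passes to~$\Lambda V$. The Lax--Milgram theorem therefore gives a unique~$p$. Choose $v_\eps\in\Lambda_\eps\Phi$ with $v_\eps\to\Lambda p$, and put $w_\eps:=\Lambda_\eps p^\eps-v_\eps\in\Lambda_\eps\Phi$. Lemma~\ref{lem:coer}, \eqref{eq:eps}, and \eqref{eq:forms} yield
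\begin{equation}\label{eq:key}
\begin{split}
\|w_\eps\|_H^2\lesssim b_\eps(w_\eps,w_\eps)&=\ell_\eps(w_\eps)-b_\eps(v_\eps,w_\eps)\\
&=\ell(w_\eps)-b(\Lambda p,w_\eps)+o(1)\|w_\eps\|_H .
\end{split}
\end{equation}
In particular, $w_\eps$ is bounded. So every sequence $\eps\to0$ has a subsequence along which $w_\eps\rightharpoonup(\phi,w_*)$. Since $\ell$ ignores the last component, Lemma~\ref{lem:weak} shows that the right-hand side of \eqref{eq:key} tends to $\ell(\Lambda\phi)-b(\Lambda p,\Lambda\phi)=0$ along this subsequence. Hence $w_\eps\to0$.
\end{proof}

\section{The Five Limit Models}\label{sec:limits}

It remains to write out Theorem~\ref{thm:main} case by case. As $\alpha$ increases, the fracture acts as a surface of constant pressure, a conducting surface, a transparent interface, a permeable barrier, and a wall. Each subsection gives the interface conditions in strong form, then the weak problem, and then the convergence theorem. The theorems concern the weak problems. They assume \eqref{eq:exp}, and convergence is strong and holds for the whole family $\eps\to0$.

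All models share the equations $-\nabla\cdot(K_\pm\nabla p_\pm)=q_\pm$ in~$\Omega_\pm$, with $p_\pm=0$ on $D_\pm$ and no flux through the remaining outer boundary. Pressure and normal flux are continuous across $\gamma\setminus\Gamma$. We abbreviate
\begin{gather*}
b_0(p,\phi):=\sum_{i=\pm}\int_{\Omega_i}K_i\nabla p_i\cdot\nabla\phi_i,\qquad
\ell_0(\phi):=\sum_{i=\pm}\int_{\Omega_i}q_i\phi_i,\qquad
\mathfrak Af:=\frac1a\int_{-a_-}^{a_+}f\,d\theta,\\
q_\Gamma:=\kappa\,\mathfrak Aq_\f,\qquad j_\pm:=K_\pm\nabla p_\pm\cdot N,\qquad \jump{\phi}:=\phi_+-\phi_-\ \text{ on }\Gamma .
\end{gather*}

\subsection{Case I: $\alpha<-1$}

Let $W$ be the set of constants that occur as $\phi_\f$ for some $\phi\in\Phi$; it equals $\{0\}$ or~$\R$. The model requires $p_+=p_-=p_\Gamma\in W$ on $\Gamma$ and, if $W=\R$, the balance $\int_\Gamma(\jump{j}+aq_\Gamma)=0$. In weak form, with solution and test functions in
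\[
\Phi_{\mathrm I}:=\{(\phi_+,\phi_-,\phi_\Gamma)\in B\times W:\phi_\pm=\phi_\Gamma\text{ on }\Gamma\},
\]
it reads
\begin{equation}\label{eq:I}
b_0(p,\phi)=\ell_0(\phi)+\phi_\Gamma\int_\Gamma aq_\Gamma .
\end{equation}

\begin{theorem}
Let $\alpha<-1$. Problem \eqref{eq:I} has a unique solution. We have $p^\eps_\pm\to p_\pm$ in $H^1(\Omega_\pm)$ and $p^\eps_\f\to p_\Gamma$ in $H^1(\Gamma_a)$.
\end{theorem}

\begin{proof}
Here $V=\Phi_{\mathrm I}$, and \eqref{eq:limit} is \eqref{eq:I}. Apply Theorem~\ref{thm:main} and note that $\sigma,\tau\ge1$.
\end{proof}

\subsection{Case II: $\alpha=-1$}

On $\Gamma$, the model requires
\[
p_+=p_-=p_\Gamma,\qquad -\nG\cdot(aK_\Gamma\nG p_\Gamma)=aq_\Gamma+\jump{j},
\]
where $K_\Gamma:=\mathfrak A\bigl(K_\f-k^{-1}K_\f N\otimes K_\f N\bigr)$. Let $\partial\Gamma_{\mathrm D}$ be the set of points of $\partial\gamma$ whose fiber meets $D_\f$ in a set of positive length. We impose $p_\Gamma=0$ on $\partial\Gamma_{\mathrm D}$ and no flux through the rest of~$\partial\Gamma$. Let $H^1_a(\Gamma)$ consist of all $f\in H^1_{\mathrm{loc}}(\Gamma)$ with $\int_\Gamma a(f^2+|\nG f|^2)<\infty$. The weak problem is posed in
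\[
\Phi_{\mathrm{II}}:=\{(\phi_+,\phi_-,\phi_\Gamma)\in B\times H^1_a(\Gamma):\phi_\pm=\phi_\Gamma\text{ on }\Gamma,\ \phi_\Gamma=0\text{ on }\partial\Gamma_{\mathrm D}\}
\]
and reads
\begin{equation}\label{eq:II}
b_0(p,\phi)+\int_\Gamma aK_\Gamma\nG p_\Gamma\cdot\nG\phi_\Gamma=\ell_0(\phi)+\int_\Gamma aq_\Gamma\phi_\Gamma .
\end{equation}

\begin{theorem}
Let $\alpha=-1$. The symmetric matrix $K_\Gamma$ is uniformly elliptic on tangent vectors, and \eqref{eq:II} has a unique solution. We have $p^\eps_\pm\to p_\pm$ in $H^1(\Omega_\pm)$, $p^\eps_\f\to p_\Gamma$ in $H^1(\Gamma_a)$, and
\[
\eps^{-1}\dt p_\f^\eps\to-k^{-1}K_\f\nG p_\Gamma\cdot N\qquad\text{in }L^2(\Gamma_a).
\]
\end{theorem}

\begin{proof}
By Fubini's theorem, $V=\Phi_{\mathrm{II}}$. For a tangent vector~$\xi$, put $\hat\xi:=\xi-k^{-1}(K_\f\xi\cdot N)N$. Then $\mathfrak A(K_\f\hat\xi\cdot\hat\xi')=K_\Gamma\xi\cdot\xi'$, so \eqref{eq:limit} is \eqref{eq:II}. Ellipticity follows from $|\hat\xi|\ge|\xi|$. Apply Theorem~\ref{thm:main} with $\sigma=1$ and $\tau=\eps^{-1}$.
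\end{proof}

\subsection{Case III: $-1<\alpha<1$}

The conditions on $\Gamma$ are $\jump{p}=0$ and $\jump{j}+aq_\Gamma=0$. The weak problem is posed in $\Phi_{\mathrm{III}}:=\{\phi\in B:\jump{\phi}=0\}$ and reads
\begin{equation}\label{eq:III}
b_0(p,\phi)=\ell_0(\phi)+\int_\Gamma aq_\Gamma\phi_+ .
\end{equation}

\begin{theorem}
Let $-1<\alpha<1$. Problem \eqref{eq:III} has a unique solution. We have $p^\eps_\pm\to p_\pm$ in $H^1(\Omega_\pm)$ and $p^\eps_\f\to p_+|_\Gamma=p_-|_\Gamma$ in $H^1_N(\Gamma_a)$.
\end{theorem}

\begin{proof}
Setting $\phi_\f:=\phi_+|_\Gamma$ identifies $\Phi_{\mathrm{III}}$ with $V$ and \eqref{eq:III} with \eqref{eq:limit}. Apply Theorem~\ref{thm:main} and note that $\tau\ge1$.
\end{proof}

\subsection{Case IV: $\alpha=1$}

The coupled model consists of the equation $-\dt(k\,\dt p_\f)=\kappa q_\f$ on each fiber, with $T_\pm p_\f=p_\pm$ and $T_\pm(k\,\dt p_\f)=j_\pm$. By Lemma~\ref{lem:dense}(i), $\Psi$ is the closure of $\Phi$ in $B\times H^1_N(\Gamma_a)$, which is the solution space used in~\cite{HR}. The weak problem in $\Psi$ reads
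\begin{equation}\label{eq:IV}
b_0(p,\phi)+\int_{\Gamma_a}k\,\dt p_\f\,\dt\phi_\f=\ell_0(\phi)+\kappa\int_{\Gamma_a}q_\f\phi_\f .
\end{equation}
The fracture pressure can be eliminated. Define
\[
R(y,\theta):=\int_{-a_-(y)}^\theta k^{-1}(y,\cdot),\qquad K_\Gamma^\perp:=\frac1{T_+R},\qquad Q_\Gamma:=\kappa\,\mathfrak A(q_\f R).
\]
The decoupled model requires $\jump{j}+aq_\Gamma=0$ and $j_+=K_\Gamma^\perp(\jump{p}-aQ_\Gamma)$ on~$\Gamma$. Its weak form in $\Phi_{\mathrm{IV}}:=\{\phi\in B:\int_\Gamma\jump{\phi}^2/a<\infty\}$ is
\begin{equation}\label{eq:IVd}
b_0(p,\phi)+\int_\Gamma K_\Gamma^\perp\jump{p}\jump{\phi}
=\ell_0(\phi)+\int_\Gamma aq_\Gamma\phi_-+\int_\Gamma aK_\Gamma^\perp Q_\Gamma\jump{\phi}.
\end{equation}

\begin{theorem}
Let $\alpha=1$. Problem \eqref{eq:IV} has a unique solution~$p$, and $(p_+,p_-)$ is the unique solution of \eqref{eq:IVd}. We have $p^\eps_\pm\to p_\pm$ in $H^1(\Omega_\pm)$, $p^\eps_\f\to p_\f$ in $H^1_N(\Gamma_a)$, and $\eps\nG p^\eps_\f\to0$ in $L^2(\Gamma_a)^n$.
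\end{theorem}

\begin{proof}
Problem \eqref{eq:IV} is \eqref{eq:limit}, so Theorem~\ref{thm:main} applies with $\sigma=\eps$ and $\tau=1$. By \eqref{eq:fiber}, $(p_+,p_-)\in\Phi_{\mathrm{IV}}$. Since $K_\Gamma^\perp$ is comparable to $1/a$, any pair in $\Phi_{\mathrm{IV}}$ is completed to an element of $\Psi$ by $\phi_\f:=\phi_-+K_\Gamma^\perp\jump{\phi}R$. For this test function, $k\,\dt\phi_\f=K_\Gamma^\perp\jump{\phi}$ is independent of~$\theta$, and integration over the fibers turns \eqref{eq:IV} into \eqref{eq:IVd}. The difference of two solutions of \eqref{eq:IVd} has zero gradient and zero jump. It vanishes on $D_+\cup D_-$ and is therefore zero.
\end{proof}

\subsection{Case V: $\alpha>1$}

The condition on $\Gamma$ is $j_+=j_-=0$. The weak problem is posed in $B$ and reads
\begin{equation}\label{eq:V}
b_0(p,\phi)=\ell_0(\phi).
\end{equation}

\begin{theorem}\label{thm:V}
Let $\alpha>1$ and $2\beta\ge\alpha-3$, and assume \eqref{eq:A}. Problem \eqref{eq:V} has a unique solution, and $p^\eps_\pm\to p_\pm$ in $H^1(\Omega_\pm)$.
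\end{theorem}

\begin{proof}
The space $V$ is a product, so \eqref{eq:limit} splits into \eqref{eq:V} and a problem for $p_\f$ alone. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also shows that $\eps^{(\alpha-1)/2}p_\f^\eps$ converges in $H^1_N(\Gamma_a)$ to the solution of $-\dt(k\,\dt p_\f)=\kappa q_\f$ with $T_\pm p_\f=0$. At the endpoint $2\beta=\alpha-3$, we have $\kappa=1$, so the fracture can retain energy that \eqref{eq:V} does not see. This is the reason for the factor $m$ in~\eqref{eq:Lambda}.
\end{remark}

\appendix
\section{Irregular Contact Sets}\label{sec:app}

The Lipschitz continuity of $a$ does not by itself imply \eqref{eq:codim}. We show that this condition can be omitted in Cases I--IV, and that Case~V is false if it is simply dropped.

\begin{proposition}
For $\alpha\le1$, Theorem~\ref{thm:main} holds without \eqref{eq:codim}.
\end{proposition}

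\begin{proof}
Only Lemma~\ref{lem:dense}(i) has to be proved again, and its clause on $\phi_\pm=0$ is not needed. The Lipschitz boundary $\partial\gamma$ satisfies the analogue of \eqref{eq:codim}. So Steps 1 and~2, with $\gamma$ in place of~$\Gamma$, reduce the claim to a triple $\phi$ supported in one box~$P$ over~$\gamma$. If $\dt\phi_\f=0$, then $\phi_+$ and $\phi_-$ form a compactly supported function in $H^1(P)$. Approximating it by $v\in C^1_c(P)$ gives the required triples $(v,v,v|_\Gamma)$.

In general, subtract the triple of this kind obtained by reflecting $\phi_-$ evenly in~$s$. Then $\phi_-=0$, so $\phi_+=0$ on $\gamma\setminus\Gamma$, and $\int_\Gamma\phi_+^2/a<\infty$ by \eqref{eq:fiber}. Define $\eta_r$ on $P$ as in Step~1, with $a(y)+|s|$ in place of the distance. From $\phi_+(y,s)^2\le2\phi_+(y,0)^2+2s\int_0^h|\partial_s\phi_+|^2$, we get
\[
\|\phi_+\nabla\eta_r\|^2\lesssim\frac1r\int_{\gamma\cap\{a<2r\}}\phi_+^2+\|\nabla\phi_+\|^2\lesssim\int_\Gamma\frac{\phi_+^2}a+\|\nabla\phi_+\|^2 .
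\]
Hence $\eta_r\phi\rightharpoonup\phi$ in~$\Psi$. The fracture component of $\eta_r\phi$ vanishes for $y$ outside a compact subset of~$\Gamma$, so Steps 2 and~3 apply to it.
\end{proof}

\begin{example}
Let $\gamma=(0,1)^2\times\{0\}\subset\R^3$. Let $\Omega_\pm$ be the two adjacent unit cubes, and let $D_\pm$ be their faces opposite to~$\gamma$. Take $K_i=I$, $q_+=1$, and $q_-=q_\f=0$. Let $Z\subset\gamma$ be a self-similar Cantor set of dimension $d\in(1,2)$ with its natural probability measure~$\mu$, and put $a_+=\dist(\cdot,Z)$ and $a_-=0$. Since $Z$ has zero area, the solution of \eqref{eq:V} is $p_+=(1-x_3^2)/2$, $p_-=0$. Thus $\jump{p}=1/2$.

Discs of radius $r$ have $\mu$-measure $O(r^d)$. Hence $\iint|y-y'|^{-1}d\mu\,d\mu<\infty$, so $\mu\in H^{-1/2}(\R^2)$ and $\phi\mapsto\langle\mu,\jump{\phi}\rangle$ is continuous on~$B$. Let $\mu_r$ be the convolution of $\mu$ with the normalized indicator of a disc of radius~$r$. These probability densities converge to $\mu$ in $H^{-1/2}$. They are $O(r^{d-2})$ and supported in $\{a\le r\}$. For $\phi\in\Phi$, \eqref{eq:fiber} therefore gives
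\[
\langle\mu_r,\jump{\phi}\rangle^2\le\int_\Gamma\jump{\phi}^2\mu_r\lesssim r^{d-1}\int_\Gamma\frac{\jump{\phi}^2}a\to0 .
\]
So $\langle\mu,\jump{p^\eps}\rangle=0$ for every~$\eps$, whereas $\langle\mu,\jump{p}\rangle=1/2$. The conclusion of Theorem~\ref{thm:V} fails.
\end{example}

\end{document}
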